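\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spherical designs of optimal order by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bondarenko,
Radchenko, and Viazovska that $S^d$ carries an $N$-point spherical
$t$-design whenever $N\ge C_dt^d$. The design is found by minimizing a
sum of squares over a product of spherical caps; neither degree theory
nor a fixed point theorem is involved.
\end{abstract}

\section{Introduction}

Write $\mu_d$ for the rotation invariant probability measure on the unit
sphere $S^d\subset\R^{d+1}$. Following Delsarte, Goethals, and
Seidel~\cite{DGS}, we say that distinct points $x_1,\ldots,x_N\in S^d$
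form a {\it spherical $t$-design} if
\begin{equation}\label{design}
\frac1N\sum_{i=1}^NP(x_i)=\int_{S^d}P\,d\mu_d
\end{equation}
whenever $P$ is a polynomial on $\R^{d+1}$ of degree at most $t$. By the
lower bound in~\cite{DGS}, such a design has at least $c_dt^d$ points.
Here $c_d$, like $C_d$ below, is a positive constant that depends on $d$
alone.

Designs exist for all $d$ and $t$ by a theorem of Seymour and
Zaslavsky~\cite{SZ}. After the polynomial bounds of Wagner~\cite{Wag}
and Bajnok~\cite{B}, Korevaar and Meyers~\cite{KM} obtained designs with
at most $C_dt^{(d^2+d)/2}$ points and conjectured that $C_dt^d$ points
are enough. Bondarenko, Radchenko, and Viazovska~\cite{BRV} proved this,
and in fact reached every cardinality $N\ge C_dt^d$.

Their proof quotes three results: a theorem from Brouwer degree theory,
the existence of equal-area partitions of small diameter, and the
spherical Marcinkiewicz--Zygmund inequality of Mhaskar, Narcowich, and
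Ward~\cite{MNW}. These are combined by means of a regularized gradient
flow. The degree method has since produced well-separated
designs~\cite{BRV2}, designs on manifolds~\cite{EMO,GG}, nested
designs~\cite{JZ}, and designs with $54t^2$ points in $S^2$~\cite{XX}.
A different topological argument of Kane~\cite{K} gives
$O_d(t^d\log^{d-1}t)$ points. All the proofs of the optimal bound that
we know of rest on degree theory.

Another route was proposed by Sloan and Womersley~\cite{SW}. They
considered a sum of squares that vanishes exactly when~\eqref{design}
holds, and showed that it vanishes at each of its stationary
configurations with covering radius less than $1/(t+1)$. This leaves the
problem of finding such a configuration. We confine each point to its
own small cap, so that good covering is automatic. The minimum may then
be attained on the boundary, but the Lagrange multipliers turn out to
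have a favorable sign. This gives the theorem of~\cite{BRV}, with an
explicit constant.

\begin{theorem}\label{main}
Let $d,t\ge1$ and $N\ge(40d)^{2d}\,t^d$ be integers. Then some $N$
distinct points of $S^d$ form a spherical $t$-design.
\end{theorem}

The proof uses only compactness and calculus, and it quotes none of the
three results above. Degree theory and the flow disappear altogether.
The Marcinkiewicz--Zygmund inequality is replaced by an estimate that
comes directly from an identity for trigonometric polynomials, and the
partition is constructed in a few lines.

Section 2 reduces Theorem~\ref{main} to a single inequality. Section 3
contains the partition and the polynomial estimate, and Section 4
deduces the inequality from them.

\section{Preliminaries and the main idea}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean
inner product and norm, $\dist$ for the geodesic distance, and
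$A(x,r)=\{y\in S^d:\dist(x,y)\le r\}$ for a spherical cap. The spherical
gradient of a polynomial $P$ is the tangential part of its Euclidean
gradient $\partial P/\partial x$, that is,
\begin{equation}\label{grad}
\nabla P(x)=\frac{\partial P}{\partial x}(x)
-\Big\langle x,\frac{\partial P}{\partial x}(x)\Big\rangle\,x,
\qquad x\in S^d.
\end{equation}

Let $\p_t$ consist of the restrictions to $S^d$ of the real polynomials
$P$ of degree at most $t$ with $\int_{S^d}P\,d\mu_d=0$. Fix a basis
$Q_1,\ldots,Q_n$ of this space, and define
$L=(L_1,\ldots,L_n):(S^d)^N\to\R^n$ by
$$
L_k(x_1,\ldots,x_N)=Q_k(x_1)+\cdots+Q_k(x_N).
$$
The equations~\eqref{design} say precisely that $L(x_1,\ldots,x_N)=0$.

Given points $a_1,\ldots,a_N\in S^d$, not necessarily distinct, and a
number $\delta\in(0,1/2]$, let $X=(x_1,\ldots,x_N)$ minimize $|L|^2$ on
the compact set
$$
K=A(a_1,2\delta)\times\cdots\times A(a_N,2\delta).
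$$
The polynomial $P=\sum_kL_k(X)Q_k\in\p_t$ satisfies
\begin{equation}\label{square}
\sum_{i=1}^NP(x_i)=|L(X)|^2\ge0,
\end{equation}
and the spherical gradient of $|L|^2$ with respect to the $i$th point,
taken at $X$, is $2\nabla P(x_i)$. If this vector is not zero, then by
minimality $x_i$ lies on the boundary of its cap and $\nabla P(x_i)$ is
a positive multiple of the inner unit normal $\nu_i$. Since
$a_i=x_i\cos2\delta+\nu_i\sin2\delta$, we get
\begin{equation}\label{stat}
\langle\nabla P(x_i),a_i\rangle=|\nabla P(x_i)|\sin2\delta,
\qquad i=1,\ldots,N,
\end{equation}
and this is trivially true also when $\nabla P(x_i)=0$.

Condition~\eqref{stat} makes each $x_i$ look, to first order, like the
lowest point of $P$ in its cap. As $P$ has mean zero, one expects the
sum of the values $P(x_i)$ to be negative. In Section 4 we choose the
$a_i$ and $\delta$ so that this is indeed the case: {\it for every
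$(x_1,\ldots,x_N)\in K$ and every nonzero $P\in\p_t$,}
\begin{equation}\label{negative}
\text{\it condition \eqref{stat} implies}\quad\sum_{i=1}^NP(x_i)<0.
\end{equation}
Comparing this with~\eqref{square}, we see that the polynomial attached
to the minimizer is zero. Hence $L(X)=0$.

Some of the points $x_i$ might coincide, but~\eqref{negative} also
allows us to separate them. If $c\in\R^n$ is orthogonal to the image of
the differential $dL_X$, then $Q=\sum_kc_kQ_k$ has $\nabla Q(x_i)=0$ for
all $i$. Both $Q$ and $-Q$ then satisfy~\eqref{stat}, so
\eqref{negative} forces $Q=0$, that is, $c=0$. Thus $dL_X$ is onto, and
by the implicit function theorem $L^{-1}(0)$ is, near $X$, a submanifold
of $(S^d)^N$ whose tangent space at $X$ is $\ker dL_X$. Choose tangent
vectors $v_i$ at $x_i$ which, within each group of coinciding points,
are pairwise different and add up to zero (so $v_i=0$ if $x_i$ occurs
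once). Then $(v_1,\ldots,v_N)\in\ker dL_X$, so $L^{-1}(0)$ contains a
curve with $x_i(s)=x_i+sv_i+o(s)$. For small $s>0$ the points $x_i(s)$
are distinct and form a spherical $t$-design.

Theorem~\ref{main} is therefore reduced to~\eqref{negative}.

\section{Auxiliary results}

The centers $a_i$ come from an equal-area partition. The following lemma
is well known. Its proof is a version of the construction of Feige and
Schechtman~\cite{FS}; see also Gigante and Leopardi~\cite{GL}.

\begin{lemma}\label{partition}
For every $N\ge1$ there are points $a_1,\ldots,a_N\in S^d$ and a
partition of $S^d$ into Borel sets $R_1,\ldots,R_N$ such that
$\mu_d(R_i)=1/N$ and $R_i\subset A(a_i,3\pi N^{-1/d})$.
\end{lemma}

\begin{proof}
Put $\lambda=N^{-1/d}$ and $\rho=\pi\lambda$. By concavity,
$\sin\lambda s\ge\lambda\sin s$ on $[0,\pi]$, so a cap of radius $\rho$
has measure
$$
\frac{\lambda\int_0^\pi\sin^{d-1}(\lambda s)\,ds}
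{\int_0^\pi\sin^{d-1}s\,ds}\ge\lambda^d=\frac1N.
$$
Start with any $b_1\in S^d$ and, for as long as possible, pick a point
$b_j$ at distance exactly $2\rho$ from the set $\{b_1,\ldots,b_{j-1}\}$.
By compactness the process stops, say at $b_q$. The distance to
$\{b_1,\ldots,b_q\}$ then omits the value $2\rho$, so by connectedness
it is less than $2\rho$ everywhere. Assign each point of $S^d$ to the
nearest $b_j$, taking the least $j$ in case of a tie. The resulting
cells satisfy $U_j\subset V_j\subset A(b_j,2\rho)$, where $U_j$ is the
open cap of radius $\rho$ about $b_j$.

For $j=q,q-1,\ldots,2$ in turn, take $k<j$ with $\dist(b_j,b_k)=2\rho$,
and round $N\mu_d(V_j)$ down to an integer by moving a subset of $U_j$
from $V_j$ to $V_k$. This is possible because $V_j$ has lost no points
before this step and $\mu_d(U_j)\ge1/N$. The moved set lies in
$A(b_k,3\rho)$, and later steps do not change $V_j$. At the end
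$N\mu_d(V_1)$ is an integer too, since the total measure is $1$, and
$V_j\subset A(b_j,3\rho)$ for all $j$. Now cut each $V_j$ into pieces of
measure $1/N$, and give each of these pieces the center $b_j$.
\end{proof}

Next we show that, on average, a polynomial of degree $m$ varies little
on caps of radius much smaller than $1/m$. For a fixed $r>0$ and a
continuous map $F:S^d\to\R^{d+1}$, define the continuous functions
$$
F^*(y)=\max_{x\in A(y,r)}|F(x)|,\qquad
\omega_F(y)=\max_{x,z\in A(y,r)}|F(x)-F(z)|.
$$
The estimate below is a counterpart of~\cite[Lemma 2]{BRV2}, which was
derived there from~\cite{MNW}. We use instead F.~Riesz's classical proof
of Bernstein's inequality, applied to rotations in the coordinate
planes. Derivatives along rotations are a standard tool~\cite{DX}; Xu
and Xu~\cite{XX} use them for sampling estimates in $S^2$.

\begin{lemma}\label{osc}
If the components of $F$ are polynomials of degree at most $m$, where
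$m\ge1$, then
$$
\int_{S^d}\omega_F\,d\mu_d\le2d(d+1)\,mr\int_{S^d}F^*\,d\mu_d.
$$
\end{lemma}

\begin{proof}
The Fej\'er kernel $\Phi(\theta)=\sum_{|l|<m}(1-|l|/m)e^{il\theta}$ is
nonnegative and has integral $2\pi$ over $[0,2\pi]$. In the expansion
$$
\Phi(\theta)\sin m\theta=\sum_{|l|<m}\Big(1-\frac{|l|}m\Big)\sin(m+l)\theta
$$
the coefficient of $\sin k\theta$ is $k/m$ for $1\le k\le m$. Hence
every trigonometric polynomial $f$ of degree at most $m$ satisfies
\begin{equation}\label{riesz}
f'(0)=\frac m\pi\int_0^{2\pi}f(\theta)\,\Phi(\theta)\sin m\theta\,d\theta.
\end{equation}

Write $x=(\xi_1,\ldots,\xi_{d+1})$. For $j<k$ put
$D_{jk}=\xi_j\,\partial/\partial\xi_k-\xi_k\,\partial/\partial\xi_j$,
and let $T_\theta$ be the rotation by the angle $\theta$ in the
$(\xi_j,\xi_k)$-plane. Formula~\eqref{riesz} applies to each component
of $f(\theta)=F(T_\theta x)$, and $f'(0)=D_{jk}F(x)$. Since $T_\theta$
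maps $A(y,r)$ onto $A(T_\theta y,r)$, it follows that
$$
(D_{jk}F)^*(y)\le\frac m\pi\int_0^{2\pi}F^*(T_\theta y)\,\Phi(\theta)\,d\theta.
$$
The measure $\mu_d$ is rotation invariant, so integration in $y$ gives
\begin{equation}\label{bern}
\int_{S^d}(D_{jk}F)^*\,d\mu_d\le2m\int_{S^d}F^*\,d\mu_d.
\end{equation}

If $v=(\eta_1,\ldots,\eta_{d+1})$ is a unit tangent vector at
$x\in S^d$, then $|x|=1$ and $\langle x,v\rangle=0$ give
$$
\sum_k\eta_k\frac{\partial F}{\partial\xi_k}(x)
=\sum_{j<k}(\xi_j\eta_k-\xi_k\eta_j)\,D_{jk}F(x),
$$
and $|\xi_j\eta_k-\xi_k\eta_j|\le1$. Any two points of $A(y,r)$ are
joined inside this cap by a path through $y$ of length at most $2r$.
Therefore
$$
\omega_F(y)\le2r\sum_{j<k}(D_{jk}F)^*(y).
$$
It remains to integrate and to apply~\eqref{bern} to each of the
$d(d+1)/2$ terms.
\end{proof}

\section{Proof of Theorem 1}

Let $N\ge(40d)^{2d}t^d$, take $a_i$ and $R_i$ from
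Lemma~\ref{partition}, and put
\begin{equation}\label{delta}
\delta=3\pi N^{-1/d}\le\frac{3\pi}{1600\,d^2t}<\frac1{168\,d^2t},
\end{equation}
so that $R_i\subset A(a_i,\delta)$. By Section 2, the theorem follows
once we verify~\eqref{negative} for this choice.

\begin{lemma}\label{key}
If points $x_i\in A(a_i,2\delta)$, $i=1,\ldots,N$, and a nonzero
polynomial $P\in\p_t$ satisfy~\eqref{stat}, then $\sum_{i=1}^NP(x_i)<0$.
\end{lemma}

\begin{proof}
Put $F=\nabla P$, and define $F^*$ and $\omega_F$ with $r=3\delta$. Let
$y\in R_i$. The vector $F(x_i)$ is orthogonal to $x_i$, and
$|y-a_i|\le\delta$. So~\eqref{stat} gives
\begin{align*}
\langle F(x_i),y-x_i\rangle
&=\langle F(x_i),a_i\rangle+\langle F(x_i),y-a_i\rangle\\
&\ge(\sin2\delta-\delta)\,|F(x_i)|\ge\frac\delta2\,|F(x_i)|.
\end{align*}
Let $\gamma:[0,\ell]\to S^d$ be the shortest arc from $x_i$ to $y$,
parametrized by length. Then $\ell\le3\delta$ and $\gamma$ lies in
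$A(y,3\delta)$; in particular, $|F(x_i)|\ge F^*(y)-\omega_F(y)$. Hence
\begin{align*}
P(y)-P(x_i)
&=\langle F(x_i),y-x_i\rangle
+\int_0^\ell\langle F(\gamma(s))-F(x_i),\gamma'(s)\rangle\,ds\\
&\ge\frac\delta2\,|F(x_i)|-3\delta\,\omega_F(y)
\ge\frac\delta2\,\big(F^*(y)-7\omega_F(y)\big).
\end{align*}
We integrate this over $y\in R_i$ and sum over $i$, recalling that
$\mu_d(R_i)=1/N$ and that $P$ has mean zero. By~\eqref{grad},
Lemma~\ref{osc} applies to $F$ with $m=t+1$, and
$2d(d+1)mr\le24\,d^2t\delta$. We obtain
$$
-\frac1N\sum_{i=1}^NP(x_i)
\ge\frac\delta2\int_{S^d}(F^*-7\omega_F)\,d\mu_d
\ge\frac\delta2\,(1-168\,d^2t\delta)\int_{S^d}F^*\,d\mu_d.
$$
The factor $1-168\,d^2t\delta$ is positive by~\eqref{delta}. The last
integral is positive as well, because a nonzero polynomial of mean zero
is not constant on $S^d$. This proves the lemma, and with it
Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

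\bibitem{B}
{\sc B. Bajnok}, {\em Construction of spherical $t$-designs}, Geom.
Dedicata, 43 (1992), 167--179.

\bibitem{BRV}
{\sc A. Bondarenko, D. Radchenko, and M. Viazovska}, {\em Optimal
asymptotic bounds for spherical designs}, Ann. of Math., 178 (2013),
443--452.

\bibitem{BRV2}
{\sc A. Bondarenko, D. Radchenko, and M. Viazovska}, {\em Well-separated
spherical designs}, Constr. Approx., 41 (2015), 93--112;
arXiv:1303.5991.

\bibitem{DX}
{\sc F. Dai and Y. Xu}, {\em Approximation theory and harmonic analysis
on spheres and balls}, Springer, New York, 2013.

\bibitem{DGS}
{\sc P. Delsarte, J. M. Goethals, and J. J. Seidel}, {\em Spherical
codes and designs}, Geom. Dedicata, 6 (1977), 363--388.

\bibitem{EMO}
{\sc U. Etayo, J. Marzo, and J. Ortega-Cerd\`a}, {\em Asymptotically
optimal designs on compact algebraic manifolds}, Monatsh. Math., 186
(2018), 235--248.

\bibitem{FS}
{\sc U. Feige and G. Schechtman}, {\em On the optimality of the random
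hyperplane rounding technique for MAX CUT}, Random Structures
Algorithms, 20 (2002), 403--440.

\bibitem{GG}
{\sc B. Gariboldi and G. Gigante}, {\em Optimal asymptotic bounds for
designs on manifolds}, Anal. PDE, 14 (2021), 1701--1724.

\bibitem{GL}
{\sc G. Gigante and P. Leopardi}, {\em Diameter bounded equal measure
partitions of Ahlfors regular metric measure spaces}, Discrete Comput.
Geom., 57 (2017), 419--430.

\bibitem{JZ}
{\sc A. R. Jatoi and X. Zhuang}, {\em Nested spherical designs of
optimal order}, preprint (2026), arXiv:2611.33856.

\bibitem{K}
{\sc D. M. Kane}, {\em Small designs for path-connected spaces and
path-connected homogeneous spaces}, Trans. Amer. Math. Soc., 367 (2015),
6387--6414.

\bibitem{KM}
{\sc J. Korevaar and J. L. H. Meyers}, {\em Spherical Faraday cage for
the case of equal point charges and Chebyshev-type quadrature on the
sphere}, Integral Transforms Spec. Funct., 1 (1993), 105--117.

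\bibitem{MNW}
{\sc H. N. Mhaskar, F. J. Narcowich, and J. D. Ward}, {\em Spherical
Marcinkiewicz--Zygmund inequalities and positive quadrature}, Math.
Comp., 70 (2001), 1113--1130.

\bibitem{SZ}
{\sc P. D. Seymour and T. Zaslavsky}, {\em Averaging sets: a
generalization of mean values and spherical designs}, Adv. Math., 52
(1984), 213--240.

\bibitem{SW}
{\sc I. H. Sloan and R. S. Womersley}, {\em A variational
characterisation of spherical designs}, J. Approx. Theory, 159 (2009),
308--318.

\bibitem{Wag}
{\sc G. Wagner}, {\em On averaging sets}, Monatsh. Math., 111 (1991),
69--78.

\bibitem{XX}
{\sc Zhiqiang Xu and Zili Xu}, {\em Spherical $t$-designs on
$\mathbb{S}^2$ with $54t^2$ points}, preprint (2026), arXiv:2609.15016.

\end{thebibliography}

\end{document}
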